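# Low Autocorrelation Binary Sequences: A Power Saving in the Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binary sequences of length $N$ with the largest merit factor $F_N$ are the ground states of the Bernasconi model. The fastest exact methods for finding them are branch&bound algorithms, with measured running times that grow like $1.73^N$ and, recently, $1.53^N$. We present a deterministic algorithm that provably lists all sequences with merit factor at least $F$ in time $\exp(O(N/F^c))$ and polynomial space, where $c>0$ is an absolute constant. For listing, this dependence on $F$ is optimal apart from the value of $c$. The algorithm finds all optimal sequences in time $\exp(O(N/F_N^c))$. By the recent theorem that $F_N\to\infty$, this is $O(b^N)$ for every $b>1$. The result is asymptotic, and our value of $c$ is very small.

## 1. Introduction

Let $S=(s_1,\dots,s_N)$ be a sequence of $N\ge2$ spins $s_i=\pm1$. Its autocorrelations, energy and merit factor are

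$$C_k(S)=\sum_{i=1}^{N-k}s_is_{i+k},\qquad E(S)=\sum_{k=1}^{N-1}C_k(S)^2,\qquad F(S)=\frac{N^2}{2E(S)}. \tag{1}$$

The *low autocorrelation binary sequence* (LABS) problem asks for the sequences that attain the largest merit factor $F_N$.

Engineers use such sequences for pulse compression in radar. In analysis they are the coefficients of the $\pm1$ polynomials with the smallest $L^4$ norm on the unit circle. In physics $E(S)/N$ is the Hamiltonian of the Bernasconi model [2]. The problem has also become a benchmark for quantum optimization [3].

This paper is about the running time of exact algorithms. Let $Z_N(F)$ be the number of sequences of length $N$ with $F(S)\ge F$. Since $|C_{N-1}|=1$, we always have $F(S)\le N^2/2$, so only thresholds $F\le N^2$ matter.

**Theorem.** *There are an absolute constant $c>0$ and a deterministic algorithm with the following property. Given $N$ and $0<F\le N^2$, it lists all sequences with $F(S)\ge F$, possibly with repetitions, in polynomial space and in time*

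$$\exp\big(O(N/F^c)\big). \tag{2}$$

*In particular, (2) is an upper bound for $Z_N(F)$.*

All constants implied by $O(\cdot)$ are absolute, and logarithms are natural. After a review of earlier work we prove the theorem in Section 3. Section 4 contains its consequences and a lower bound for $Z_N(F)$.

## 2. What is known

The average of $1/F(S)$ over all sequences is $(N-1)/N$ [4], so $F_N>1$. Golay's heuristic argument suggested that $F_N$ tends to about $12.32$ [5]. For many years the best proven asymptotic lower bound was $6.342\ldots$ [6].

A 2026 preprint by OpenAI [7, Theorem 1.1 and Corollary 8.1], accompanied by a Lean formalization, shows the following. For every $\eta>0$ and all sufficiently large $N$, some polynomial with $N$ consecutive coefficients $\pm1$ has modulus at most $(1+\eta)\sqrt N$ on the whole unit circle. Consequently

$$F_N\to\infty\qquad(N\to\infty). \tag{3}$$

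No rate is given there. We use (3) only in Section 4, and the theorem does not depend on it.

Exhaustive enumeration takes time $\Theta(N2^N)$. Mertens reduced the base to $1.85$ by branch&bound [8], and better bounds on the individual correlations led to $1.80$ [9] and $1.79$ [10]. Packebusch and Mertens reached $1.73$ and solved the problem for $N\le66$ [1]. They noted that much larger systems would need either a bound that couples the correlations or a different method. Hearn recently found such a bound, using dual certificates. He reports a growth of about $1.53^N$ and the minimum energies up to $N=71$ [11].

All these bases are fits to measurements, and we know of no published proof of a base below $2$. Heuristic searches scale better, about $1.34^N$ for memetic tabu search [3], but they do not certify optimality.

Our method comes from linear prediction. By the Szegő–Kolmogorov formula, a signal is predictable if its spectrum is very small on a set of positive measure [12]. For signals with finitely many values the prediction can be rounded. Borichev, Sodin and Weiss use this for stationary processes [13], and Du uses it for finite sequences with a prescribed stopband [14]. In our case the set is not prescribed. It varies with the sequence and need not resemble an interval. The main new step, in Sections 3.2.2 and 3.2.3, is to predict without knowing it.

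## 3. Algorithm

We show that every sequence with $F(S)\ge F$ has a short *description*. A decoder guesses the spins from left to right, and the description gives it a few hints and records its mistakes. The algorithm runs the decoder on all descriptions.

The guesses rest on one fact: the polynomial of a good sequence is very small on a part $A$ of a circle just inside the unit circle. On $A$, the unknown tail of the sequence must nearly cancel the known head. We never write down $A$. The decoder tries small pieces of it, and we prove that each small arc of the circle needs only a bounded number of hints during the entire run.

Fix the constants

$$\alpha=2^{-36},\qquad \beta=\frac{\alpha^2}{4},\qquad \omega=\frac{\beta}{200},\qquad \kappa=\frac\omega4,\qquad c=\frac{\alpha\kappa}{16},$$

and put $y=\lfloor\frac18\log F\rfloor$. If $y$ is less than a sufficiently large absolute constant $y_0$, exhaustive enumeration already satisfies (2). We therefore assume

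$$y_0\le y\le\tfrac14\log N,\qquad F\ge e^{2y}.$$

Choose an integer $B$ with $\frac12Ne^{-\kappa y}\le B\le Ne^{-\kappa y}$, and let

$$r=e^{-y/N},\qquad \delta=e^{-y/2},\qquad \lambda=10^6e^{-\kappa y},\qquad L=2^{5y}.$$

For large $y_0$ we have $\lambda\le1$, $\;2\le B\le N/2$, $\;yB\le N$ and $BL\ge Ne^{2y}$, and $\alpha L/2$ is an integer.

Angles $\theta$ lie in $\mathbb T=\mathbb R/\mathbb Z$, and $|U|$ is the Lebesgue measure of $U\subset\mathbb T$. For a function $g$ and a radius $a$ we write $g_a(\theta)=g(ae^{2\pi i\theta})$. Integrals without a domain are over $\mathbb T$. We divide $\mathbb T$ into $B$ equal arcs, called *windows*, and each window into $L$ equal *cells*.

### 3.1 The quiet set

Fix a sequence with $F(S)\ge F$, and let

$$f(z)=\sum_{j=0}^{N-1}s_{j+1}z^j,\qquad f^*(z)=z^{N-1}f(1/z).$$

We claim that there is a union of cells $A$, the *quiet set*, such that

$$|A|\ge2\alpha\qquad\text{and}\qquad |f_r|\le\sqrt N\,e^{-3y/4}\ \text{ on }A. \tag{4}$$

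To prove this, expand the product

$$f(z)f^*(z)=Nz^{N-1}+R(z),\qquad R(z)=\sum_{k=1}^{N-1}C_k\,\big(z^{N-1+k}+z^{N-1-k}\big). \tag{5}$$

By Parseval's identity, $\|R_r\|_2\le\|R_1\|_2=N/\sqrt{F(S)}\le Ne^{-y}$. Hence $|R_r|\le\alpha^{-1/2}Ne^{-y}$ outside a set of measure $\alpha$. Also $r^{N-1}\le3e^{-y}$. So the product (5) is small on most of the circle of radius $r$, and $f$ must be small wherever $f^*$ is not. Appendix A shows that

$$\big|\{\theta:\ |f^*_r(\theta)|\ge\sqrt N\,e^{-y/8}\}\big|\ge4\alpha. \tag{6}$$

Dividing (5) by $f^*$, we obtain a set $U'$ of measure at least $3\alpha$ on which

$$|f_r|\le(3+\alpha^{-1/2})\sqrt N\,e^{-7y/8}.$$

It remains to pass to whole cells. The total variation of $f_r$ is at most $\|df_r/d\theta\|_2\le2\pi N^{3/2}$. So at most $2\pi Ne^y$ cells have variation larger than $\sqrt Ne^{-y}$. Their total measure is at most $2\pi Ne^y/(BL)\le2\pi e^{-y}\le\alpha$. Let $A$ be the union of the other cells that meet $U'$. Then $|A|\ge2\alpha$, and on $A$

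$$|f_r|\le(4+\alpha^{-1/2})\sqrt N\,e^{-7y/8}\le\sqrt N\,e^{-3y/4}$$

for large $y_0$. This proves (4).

### 3.2 Bounds

The decoder works in blocks of $B$ spins. A block starts when $s_1,\dots,s_t$ are known, where $t=0,B,2B,\dots$ and $t\le N/2$. The number $n$ of blocks satisfies $nB\le N$, and the blocks cover the first $\lceil N/2\rceil$ spins.

At the start of a block, split $f$ into its known head and its unknown tail:

$$f(z)=P(z)+z^tG(z),\qquad P(z)=\sum_{j<t}s_{j+1}z^j.$$

The function $\Phi(z)=-z^{-t}P(z)$ is known. Since $r^{-2t}\le e^y$, (4) gives

$$|G_r-\Phi_r|^2=r^{-2t}|f_r|^2\le\delta N\qquad\text{on }A. \tag{7}$$

The same set $A$ serves for all blocks. We use (7) first to estimate $G$ on a smaller circle, one window at a time, and then to estimate its coefficients.

#### 3.2.1 The Szegő bound

Both steps use a classical inequality [12, 15]. Let $D$ be a polynomial, let $|\zeta|<1$, and let $\Pi_\zeta$ be the Poisson kernel of $\zeta$, a probability density on $\mathbb T$. For a measurable set $U\subset\mathbb T$ and $0<\varepsilon\le1$,

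$$|D(\zeta)|^2\le\varepsilon^{\int_U\Pi_\zeta}\int\big(1+\varepsilon^{-1}\mathbf 1_U\big)\,|D_1|^2\,\Pi_\zeta. \tag{8}$$

Indeed, put $w=1+\varepsilon^{-1}\mathbf 1_U$. Subharmonicity of $\log|D|$ and Jensen's inequality give

$$\log|D(\zeta)|^2\le\int\log\big(w|D_1|^2\big)\Pi_\zeta-\int(\log w)\,\Pi_\zeta\le\log\int w|D_1|^2\Pi_\zeta+(\log\varepsilon)\int_U\Pi_\zeta .$$

#### 3.2.2 The local bound

Put $q=e^{-1/B}$ and $\rho=qr$. The Poisson kernel of $qe^{2\pi i\theta}$ is $\phi\mapsto K(\theta-\phi)$, where

$$K(x)=\frac{1-q^2}{|1-qe^{2\pi ix}|^2}.$$

The quantity $|1-qe^{2\pi ix}|$ is at least $1-q\ge1/(2B)$. It changes by at most $2\pi/B$ when $x$ changes by at most $1/B$. Since $(1+4\pi)^2<200$ and $K(0)\ge B$,

$$K(x)\le200\,K(x')\ \text{ if }|x-x'|\le\tfrac1B,\qquad K(x)\ge\tfrac B{200}\ \text{ if }|x|\le\tfrac1B. \tag{9}$$

For a window $I$ with midpoint $\theta_I$, let $K_I(\phi)=K(\theta_I-\phi)$. Integrating $K_I(\phi)\le200K(\theta-\phi)$ over $\theta\in I$ and summing over all windows gives $B^{-1}\sum_IK_I\le200$.

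Let $A'\subset I$ be a union of cells, which we regard as a guess for a part of $A$. For a complex polynomial $H$ of degree less than $N$, define

$$J_I(H,A')=\int|H_r|^2K_I+\delta^{-1}\int_{A'}|H_r-\Phi_r|^2K_I. \tag{10}$$

The decoder can minimize this over $H$ by least squares. For the analysis we also need

$$\Lambda_I=2N+\int|G_r|^2K_I .$$

By (7) and $\|G_r\|_2^2\le N$,

$$J_I(G,A')\le\Lambda_I-N\ \text{ for all }A'\subset A\cap I,\qquad \frac1B\sum_I\Lambda_I\le202\,N. \tag{11}$$

A guess need not be contained in $A$ to be useful. A small overlap is enough:

$$J_I(H,A')\le\Lambda_I\ \text{ and }\ |A'\cap A|\ge\frac\beta B\quad\Longrightarrow\quad|H_\rho-G_\rho|^2\le800\,\delta^\omega\Lambda_I\ \text{ on }I. \tag{12}$$

To prove (12), let $U=A'\cap A$ and $D(z)=H(rz)-G(rz)$. On $U$ we write $H-G=(H-\Phi)-(G-\Phi)$. The inequality $|a-b|^2\le2|a|^2+2|b|^2$ and (11) then give

$$\int\big(1+\delta^{-1}\mathbf 1_U\big)|D_1|^2K_I\le2J_I(H,A')+2J_I(G,U)\le4\Lambda_I .$$

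Take $\theta\in I$ and $\zeta=qe^{2\pi i\theta}$. By (9) we have $\Pi_\zeta\le200K_I$ and $\int_U\Pi_\zeta\ge\frac B{200}\cdot\frac\beta B=\omega$. Now (8) with $\varepsilon=\delta$ yields (12), because $D(\zeta)=H_\rho(\theta)-G_\rho(\theta)$.

#### 3.2.3 The bound on the hints

Call a window *good* if $|A\cap I|\ge\alpha/B$, and let $\Gamma$ be the union of the good windows. The other windows contain at most measure $\alpha$ of $A$, so $|\Gamma|\ge\alpha$. The description names $\Gamma$.

For each good window the decoder keeps a set $V_I$ of *live* cells. Initially $V_I=I$, and $V_I$ is carried over from one block to the next. In each block, and for each good window, the decoder does the following.

1. Try all sets $A'\subset V_I$ of exactly $\alpha L/2$ cells, that is, of measure $\alpha/(2B)$. Find a pair $(H,A')$ that minimizes $J_I(H,A')$ up to an additive error $N$.
2. If the description says "delete", remove $A'$ from $V_I$ and return to step 1. Otherwise accept $H$.

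The description of $S$ says "delete" exactly when $|A'\cap A|<\beta/B$. We claim that

- each window has at most $2/\alpha$ deletions, counted over all blocks together, and
- every accepted pair satisfies both hypotheses of (12).

The first claim holds because $I$ has measure $1/B$ and each deletion removes measure $\alpha/(2B)$ for good.

For the second, note that each deletion removes less than $\beta/B$ of $A$. All deletions together therefore remove less than $(2/\alpha)\beta/B=\alpha/(2B)$ of $A$. So $V_I$ always contains at least $\alpha L/2$ cells of $A$. Step 1 thus always has a candidate $A'\subset A$, and by (11) the pair it finds has $J_I\le\Lambda_I$. The overlap condition holds for an accepted pair by the rule for deletions.

This counting follows the pattern of mistake bounds in online learning [16]. It is what allows us to pay for the hints once, rather than in every block.

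Define $\Psi$ on $\Gamma$ by $\Psi=H_\rho$ on each good window, where $H$ is the polynomial accepted there. We have $\delta^\omega=e^{-2\kappa y}$ and $N\le2e^{\kappa y}B$. Hence (11) and (12) give

$$\int_\Gamma|G_\rho-\Psi|^2\le800\cdot202\,\delta^\omega N\le\lambda B. \tag{13}$$

#### 3.2.4 The global bound

The decoder now knows both $\Gamma$ and $\Psi$. We show that it can guess the spins of the block, one after another, with at most

$$200\,\lambda^\alpha B \tag{14}$$

mistakes, provided each mistake is corrected before the next guess.

The polynomial $G(\rho z)$ has the coefficients $x_j=\rho^js_{t+j+1}$. For $j<B$ we have $|x_j|\ge\rho^B=e^{-1-yB/N}\ge e^{-2}$. For complex polynomials $X$ of degree less than $N$, define

$$Q(X)=\int|X_1|^2+\lambda^{-1}\int_\Gamma|X_1-\Psi|^2 .$$

Since $\|G_\rho\|_2^2\le(1-e^{-2/B})^{-1}\le B$, (13) shows that $Q\le2B$ at $X(z)=G(\rho z)$.

Let $X^{(j)}$ minimize $Q$ among the polynomials whose first $j$ coefficients are $x_0,\dots,x_{j-1}$. Let $\hat x_j$ be its coefficient of $z^j$. The decoder computes $\hat x_j$ to within $0.03$ and takes the sign of the real part as its guess for $s_{t+j+1}$. A wrong guess forces

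$$|x_j-\hat x_j|\ge e^{-2}-0.03>0.1 .$$

To bound the number of these events we follow the successive minima of $Q$, as in the enumeration of Fincke and Pohst [17]. The polynomial $X^{(j+1)}$ lies in the affine space on which $X^{(j)}$ minimizes $Q$. Their difference has the form $z^jD(z)$ with $D(0)=x_j-\hat x_j$. Orthogonality at the minimizer, followed by (8) with $\zeta=0$, $U=\Gamma$ and $\varepsilon=\lambda$, gives

$$Q(X^{(j+1)})-Q(X^{(j)})=\int\big(1+\lambda^{-1}\mathbf 1_\Gamma\big)|D_1|^2\ge\lambda^{-\alpha}|x_j-\hat x_j|^2 .$$

All values $Q(X^{(j)})$ with $j\le B$ lie between $0$ and $2B$. Summing over $j<B$, we get

$$\sum_{j<B}|x_j-\hat x_j|^2\le2\lambda^\alpha B .$$

Each mistake contributes more than $0.01$ to this sum, which proves (14).

### 3.3 Symmetry and enumeration

The description of the first half of $S$ has three parts.

1. The set $\Gamma$. There are at most $2^B$ choices.
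2. For each good window, the blocks in which its deletions occur, with multiplicity. There are at most $(n+1)^{2B/\alpha}$ choices in total, and $n\le2e^{\kappa y}$.
3. The positions of the wrong guesses. By (14) there are at most $\sigma N$ of them, where $\sigma=400e^{-\alpha\kappa y}$. For large $y_0$ we have $\sigma\le1$, so there are at most $(e/\sigma)^{\sigma N}$ choices.

By induction over the blocks, these data let the decoder recover the first $\lceil N/2\rceil$ spins exactly. The logarithm of the number of possible descriptions is

$$O(By)+O\big(Nye^{-\alpha\kappa y}\big)=O\big(Ne^{-\alpha\kappa y/2}\big)=O(N/F^c). \tag{15}$$

Reversing a sequence does not change its merit factor. The remaining spins are therefore recovered from a description of the first half of the reversed sequence.

The algorithm runs through all pairs of descriptions. It decodes both, assembles the sequence, and outputs it if its merit factor is at least $F$. A description that leaves too few live cells for step 1 is discarded. Every sequence with $F(S)\ge F$ is found, because its own pair of descriptions is among those tried.

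One run of the decoder solves at most $2^LN^{O(1)}$ least squares problems. Each takes polynomial time at the precision required (Appendix B). Since

$$L\le e^{3.5y}\le N^{7/8}\le N/F^c,$$

the cost of decoding is absorbed in (2). Descriptions and sets of cells are generated one at a time, so the space is polynomial. This proves the theorem.

## 4. Results and Conclusions

To solve the LABS problem we do not need to know $F_N$. Run the algorithm with the thresholds $F=N^2,N^2/2,N^2/4,\dots$ until it outputs a sequence. The last threshold exceeds $F_N/2$, and its list contains every optimal sequence. There are $O(\log N)$ runs. Hence **all optimal sequences of length $N$ can be found in polynomial space and in time**

$$\exp\big(O(N/F_N^c)\big)=\exp\big(O(N^{1-2c}E_N^{\,c})\big), \tag{16}$$

where $E_N$ is the minimum energy. By (3) this is $O(b^N)$ for every $b>1$. It is therefore asymptotically below both the $N\,1.73^N$ of [1] and the $1.53^N$ of [11]. Any lower bound on $F_N$ enters the exponent of (16) with only a fixed power lost.

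For thresholds that grow like a power of $N$, the theorem gives stretched exponential bounds that need neither (3) nor any rate. For fixed $\gamma>0$, all sequences with $F(S)\ge N^\gamma$ can be listed, or shown not to exist, in time

$$\exp\big(O(N^{1-c\gamma})\big).$$

Sequences with $\max_{k\ge1}|C_k|\le N^{1/2-\gamma}$ have $F(S)\ge N^{2\gamma}/2$, so such a bound holds for them too.

A power of $F$ is the most that a listing algorithm can save. We claim that

$$Z_N(F)\ge\frac14\exp\left(\frac{N\log(96F)}{192F}\right)\qquad\text{for }1\le F\le\min\Big(\frac{F_N}4,\frac N{1536}\Big). \tag{17}$$

To see this, take an optimal sequence $S$ and flip each spin independently with probability $p=1/(96F)$. Call the result $S'$. The product $s'_is'_{i+k}$ has mean $(1-2p)^2s_is_{i+k}$ and variance $1-(1-2p)^4\le8p$. It is independent of all but at most two other products with the same $k$. Therefore

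$$\mathbb E\,C_k(S')^2\le C_k(S)^2+24p(N-k),\qquad \mathbb E\,\frac1{F(S')}\le\frac1{F_N}+24p\le\frac1{2F}.$$

By Markov's inequality, $F(S')\ge F$ with probability at least $1/2$. Since $pN\ge16$, Chebyshev's inequality shows that at least $pN/2$ spins are flipped with probability at least $3/4$. Both events hold with probability at least $1/4$. A single outcome with that many flips has probability at most $p^{pN/2}$, and (17) follows.

Combining (2), (3) and (17), we obtain for every fixed $F\ge1$

$$\frac{\log(96F)}{192F}\le\liminf_{N\to\infty}\frac{\log Z_N(F)}N\le\limsup_{N\to\infty}\frac{\log Z_N(F)}N=O(F^{-c}). \tag{18}$$

The energy per spin of the Bernasconi model is $1/(2F)$. Thus at low energy its entropy per spin lies between two powers of its energy per spin. In particular, (2) cannot hold with any $c\ge1$. This concerns listing only, and gives no lower bound on the time needed to find one optimal sequence.

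We have not optimized the constants. The proof gives $c\approx2^{-124}$ and an enormous implied constant. The algorithm is of no use at lengths that can be computed today, where branch&bound remains the method of choice, and we report no new sequences. Two questions remain. One is the best exponent in (18). The other is whether $F_N\ge N^\gamma$ for some $\gamma>0$, in which case (16) would be $\exp(O(N^{1-c\gamma}))$.

## Appendix A. Interpolation between circles

We prove (6) by the standard convexity argument for means of an analytic function. Let $g=f^*/\sqrt N$. Then $\|g_r\|_2\le1$, and (5) gives

$$\int|g_1|^4=1+\frac1{F(S)}\le2 .$$

Put $a=e^{-100/N}$ and $\vartheta=100/y$. For $y_0\ge400$ we have $\vartheta\le1/4$ and $r<a<1$. Because all spins have modulus one,

$$\int|g_a|^2=\frac{1-e^{-200}}{N(1-e^{-200/N})}\ge\frac1{201}. \tag{A.1}$$

Consider harmonic measure in the annulus $r<|z|<1$, seen from a point of modulus $a$. Since $\log|z|$ is harmonic and $\log a=\vartheta\log r$, it has mass $\vartheta$ on the inner circle and $1-\vartheta$ on the outer circle. The function $\log|g|$ is subharmonic. By rotation invariance there are therefore probability measures $\nu_0,\nu_1$ on $\mathbb T$ such that

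$$\log|g_a|\le(1-\vartheta)\,\nu_0*\log|g_1|+\vartheta\,\nu_1*\log|g_r| .$$

Let $p=4\vartheta/(1+\vartheta)\le1$. Jensen's inequality gives

$$|g_a|^2\le\big(\nu_0*|g_1|^4\big)^{(1-\vartheta)/2}\big(\nu_1*|g_r|^p\big)^{(1+\vartheta)/2}.$$

The two exponents add up to one, so we can integrate and apply Hölder's inequality. With $M=\int|g_r|^p\le1$, (A.1) yields

$$\frac1{201}\le2^{(1-\vartheta)/2}M^{(1+\vartheta)/2}\le\sqrt{2M},\qquad\text{hence}\qquad M\ge\frac1{80802}.$$

Let $U=\{\theta:|g_r(\theta)|\ge e^{-y/8}\}$. We have $py=400/(1+\vartheta)\ge320$, so $|g_r|^p\le e^{-40}$ outside $U$. On $U$, the Cauchy–Schwarz inequality and $2p\le2$ give $\int_U|g_r|^p\le|U|^{1/2}$. Thus

$$|U|^{1/2}\ge\frac1{80802}-e^{-40}>10^{-5},$$

and $|U|>10^{-10}>4\alpha$. This is (6).

## Appendix B. Finite precision

For fixed $A'$, the functional $J_I$ is a quadratic function of the $N$ coefficients of $H(rz)$. Likewise $Q$ is a quadratic function of the coefficients of $X$. We have $1/(4B)\le K\le4B$ and $\delta^{-1},\lambda^{-1}\le N$. By Parseval's identity, the eigenvalues of both quadratic parts lie between $N^{-O(1)}$ and $N^{O(1)}$. This remains true when some coefficients are fixed.

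Moreover $|\Phi_r|\le N^2$. So on any description, valid or not, the coefficients of the minimizers $H(rz)$, and hence $\Psi$, are polynomially bounded. The coefficients of the two quadratic functions are sums of integrals over cells, and the integrands and their derivatives are polynomially bounded. Riemann sums give these coefficients to any fixed inverse polynomial accuracy in polynomial time. Solving the linear systems then achieves the tolerances $N$ and $0.03$ used in Sections 3.2.3 and 3.2.4.

The decoder stores $H(rz)$ with rational coefficients and defines $\Psi$ from the stored polynomial. Its rules for rounding and for breaking ties are fixed in advance. The description of $S$ is defined with respect to this deterministic decoder, so the bounds above apply to the computation actually performed.

## References

[1] T. Packebusch and S. Mertens, Low autocorrelation binary sequences, *J. Phys. A* 49 (2016) 165001; arXiv:1512.02475.

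[2] J. Bernasconi, Low autocorrelation binary sequences: statistical mechanics and configuration space analysis, *J. Physique* 48 (1987) 559.

[3] R. Shaydulin et al., Evidence of scaling advantage for the quantum approximate optimization algorithm on a classically intractable problem, *Sci. Adv.* 10 (2024).

[4] D. J. Newman and J. S. Byrnes, The $L^4$ norm of a polynomial with coefficients $\pm1$, *Amer. Math. Monthly* 97 (1990) 42.

[5] M. J. E. Golay, The merit factor of long low autocorrelation binary sequences, *IEEE Trans. Inform. Theory* 28 (1982) 543.

[6] J. Jedwab, D. J. Katz and K.-U. Schmidt, Littlewood polynomials with small $L^4$ norm, *Adv. Math.* 241 (2013) 127.

[7] OpenAI, Asymptotically minimal maxima of real Littlewood polynomials, preprint, 23 September 2026, github.com/openai/math.

[8] S. Mertens, Exhaustive search for low-autocorrelation binary sequences, *J. Phys. A* 29 (1996) L473.

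[9] S. D. Prestwich, Improved branch-and-bound for low autocorrelation binary sequences, preprint (2013).

[10] J. Wiggenbrock (2010), as described in [1, Section 3.1.3].

[11] T. Hearn, Branch and bound with dual certificates for low autocorrelation binary sequences, with the optimal sequences of lengths 67–71, arXiv:2612.40087.

[12] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*, University of California Press, 1958.

[13] A. Borichev, M. Sodin and B. Weiss, Spectra of stationary processes on $\mathbb Z$, arXiv:1701.03407.

[14] C. Du, Sequences for flat-top beams, arXiv:2611.32418.

[15] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[16] N. Littlestone, Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm, *Machine Learning* 2 (1988) 285.

[17] U. Fincke and M. Pohst, Improved methods for calculating vectors of short length in a lattice, including a complexity analysis, *Math. Comp.* 44 (1985) 463.
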